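\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}

\newtheorem{ithm}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fq}{\mathfrak q}

\begin{document}

\title{Cutoff functions, cone sums and the order of vanishing\\
of Stickelberger elements}
\author{Claude}
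\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Dasgupta and Spie{\ss} on
Gross' tower of fields conjecture. In place of the Eisenstein cocycle we use a
discrete Jacobian of cutoff functions, which treats finite and real places alike.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a finite abelian extension $K/F$ of number fields with group $G$, and suppose
that $F$ is totally real of degree $n$. Write $S_\infty$ for the set of real places
of $F$. Let $S$ and $T$ be disjoint finite sets of finite places, with $S$
containing those that ramify in $K$. We assume that $\sharp(S\cup S_\infty)\ge 2$,
which rules out only the case $K=F=\bQ$, $S=\emptyset$. For $\Real(s)>1$ put
\[
\Theta_{S,T}(s)=\prod_{\fq\in T}\bigl(1-\Norm(\fq)^{1-s}[\sigma_{\fq}^{-1}]\bigr)
\sum_{\fb}\Norm(\fb)^{-s}[\sigma_{\fb}^{-1}],
\]
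where $\fb$ runs over the nonzero integral ideals prime to $S$ and
$\sigma_{\fb}\in G$ is the Artin symbol. This function continues holomorphically
to all $s\ne1$. We shall impose one of the following conditions.
\begin{itemize}
\item[\bf(T0)] No root of unity of $K$ other than $1$ is congruent to $1$ modulo
all primes above $T$.
\item[\bf(T1)] $T$ contains two primes of different residue characteristics.
\end{itemize}
Under (T0) the Stickelberger element $\Theta_{S,T}(0)$ belongs to $\bZ[G]$, by work
of Cassou-Nogu\`es \cite{cassou} and Deligne--Ribet \cite{dr}.

Let $E$ be a field between $F$ and $K$, put $I=\Ker(\bZ[G]\to\bZ[\Gal(E/F)])$, and
suppose that exactly $r$ places of $S\cup S_\infty$ split completely in $E$. Gross
\cite{gross} predicted that each split place raises the order of vanishing of
$\Theta_{S,T}(0)$ along $I$ by one, up to order $\sharp(S\cup S_\infty)-1$. Our aim
is a simple proof of the main theorem of Dasgupta and Spie{\ss} \cite[Thm.~1]{ds}.

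\begin{ithm}\label{main}
Assume {\rm(T0)}. If $E$ is not totally real, then
\[
\Theta_{S,T}(0)\in I^r .
\]
If $E$ is totally real, then $\Theta_{S,T}(0)\in I^{r-1}$ and
$2\,\Theta_{S,T}(0)\in I^r$.
\end{ithm}

We deduce this from Theorem \ref{refined}, which is the finer statement
\cite[Thm.~5.9]{ds} and covers the values at all integers $k\le0$. Our hypotheses
on $T$ are weaker than those of \cite{ds}; see Remark \ref{compare}.

Here is the argument for $k=0$. Fix a real place $v_0$ and let $\Sigma$ consist of
the other places in $S\cup S_\infty$. The group $U$ of $S$-units that are positive
at $v_0$ is free of rank $\sharp\Sigma$. Let $\chi_v$ be the local reciprocity map
at $v$. Up to an element of $G$, the contribution of an ideal class to the
Stickelberger element is a regularized sum of $\chi=\prod_{v\in\Sigma}\chi_v$ over
the $U$-orbits in a subset $X$ of $F$. For each $v\in\Sigma$ choose a cutoff
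function $h_v$ on $X$, equal to $1$ where $x$ is small at $v$ and to $0$ where $x$
is large at $v$. The family $h=(h_v)$ has a discrete Jacobian $\Delta(h)$, whose
sum over every orbit is $1$. So we may sum $\chi\,\Delta(h)$ over all of $X$
instead. By a discrete Stokes formula the result does not change under the
substitution
\[
h_v\ \longmapsto\ (1-\chi_v^{-1})\,h_v .
\]
After this substitution every term of the sum lies in the required ideal.

At a real place $v$, size is measured by $|x|_v/|x|_{v_0}$. The obvious cutoff has
walls that are in general irrational, whereas regularized sums are under control
only on rational cones. However, the argument is insensitive to the way in which
$h_v$ passes from $1$ to $0$, and so we can build $h_v$ from small rational cones.
This observation removes the need for a cocycle of cones, for the theorem on signed
Shintani domains, and for a separate treatment of the real places.

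The results used without proof are classical: the $S$-unit theorem, finiteness of
the class number, Artin reciprocity, Chebotarev's theorem, the continuation and
trivial zeros of abelian $L$-functions, and basic facts on rational polyhedral
cones. The rationality and integrality of $\Theta_{S,T}(k)$ are not assumed.

\begin{remark}
(a) The proof in \cite{ds} pairs an integral Eisenstein cocycle with homology
classes of $F^*$ attached to the reciprocity map. It relies on the cocycle relation
for Shintani cones and on the signed fundamental domains of \cite{cdg,df}. Hirose
gave a second proof in \cite{hirose1}, with the same geometric input and a double
complex indexed by sets of places. In \cite{hirose2} he also allowed the omitted
place $v_0$ to be finite. Galanakis and Spie{\ss} \cite{gs} treat a finite omitted
place by equivariant sheaf cohomology, and obtain sharper results for $k<0$. We do
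not reprove these later refinements. Burns \cite{burns} showed that Gross'
prediction also follows from the equivariant Tamagawa number conjecture.

\noindent(b) Several of our ingredients are borrowed. At a finite place, the
cocycle obtained by cutting off a character and the passage from $\chi_v$ to
$\chi_v-1$ come from \cite{spiess} and \cite[Prop.~3.6]{ds}. Lemma \ref{stokes} is
an explicit form of the fact that cup products are well defined on cohomology. The
alternating sum defining $\Delta$ is modelled on the domains of Colmez
\cite{colmez} and their signed versions \cite{cdg,df}. Proposition \ref{abel} is a
variant of the computation of Shintani \cite{shintani} and Cassou-Nogu\`es
\cite{cassou}; see also \cite{colmez}. Changing the smoothing prime by means of
Chebotarev's theorem is a standard device \cite[Ch.~IV, Lemme~1.1]{tate}, applied
to the present problem in \cite{hirose2,gs}.
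\end{remark}

\paragraph{Notation.}
We put $\bN=\{0,1,2,\dots\}$. For a place $v$ of $F$, we write $x_v$ for the image
of $x\in F$ in $F_v$ and $|\cdot|_v$ for the normalized absolute value. The
decomposition group at $v$ is $G_v\subseteq G$, and $\rec_v\colon F_v^*\to G_v$ is
the local reciprocity map, normalized so that it sends uniformizers to $\sigma_v$
at unramified finite places. For real $v$ put $c_v=\rec_v(-1)$. Fractional ideals
of the ring $\cO_S$ of $S$-integers are identified with fractional ideals of $F$
prime to $S$; this defines their norms and Artin symbols. A group acting on a set
acts on functions by $(uf)(x)=f(u^{-1}x)$.

\section{Discrete Jacobians}\label{s:jacobian}

Let $U$ be a free abelian group with basis $u_1,\dots,u_d$, where $d\ge1$, acting
by automorphisms on a commutative ring $A$. For a permutation $\pi$ of
$\{1,\dots,d\}$ put $u_{\pi,i}=u_{\pi(1)}\cdots u_{\pi(i)}$ and $u_{\pi,0}=1$. The
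\emph{Jacobian} of $f=(f_1,\dots,f_d)\in A^d$ is
\begin{equation}\label{jacobian}
\Delta(f)=\sum_{\pi}\sgn(\pi)\prod_{i=1}^d\bigl(u_{\pi,i}f_i-u_{\pi,i-1}f_i\bigr).
\end{equation}

\begin{lemma}\label{stokes}
Let $M_1,\dots,M_d$ be $U$-stable additive subgroups of $A$, and let $M$ be an
additive subgroup containing all products $m_1\cdots m_d$ with $m_i\in M_i$.
Suppose that $f,f'\in A^d$ satisfy
\[
uf_i-f_i\in M_i\quad\text{and}\quad f_i-f_i'\in M_i
\qquad(u\in U,\ 1\le i\le d).
\]
Then $\Delta(f)$ and $\Delta(f')$ lie in $M$, and there are $g_1,\dots,g_d\in M$ with
\[
\Delta(f)-\Delta(f')=\sum_{j=1}^d(u_jg_j-g_j).
\]
\end{lemma}

\begin{proof}
The hypotheses give $uf_i'-f_i'\in M_i$ as well, so the first claim follows from
\eqref{jacobian}. For the second we may change one entry at a time. Assume then
that $f$ and $f'$ differ only in the $i$-th entry, and put $m=f_i-f_i'$.

Let $\Omega$ be the graded ring that is free as a left $A$-module on the monomials
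$\xi_{j_1}\cdots\xi_{j_e}$, $1\le j_1<\dots<j_e\le d$, with
\[
\xi_j^2=0,\qquad \xi_j\xi_{j'}=-\xi_{j'}\xi_j,\qquad
\xi_j\,a=(u_ja)\,\xi_j\quad(a\in A).
\]
(One can take $\xi_j=u_j\otimes e_j$ in the tensor product of the skew group ring
of $U$ over $A$ with the exterior algebra on $e_1,\dots,e_d$.) The element
$\xi=\sum_j\xi_j$ has square zero. Hence
$\partial\omega=\xi\omega-(-1)^{\deg\omega}\omega\xi$ defines a graded derivation
with $\partial^2=0$. For $a\in A$ we have $\partial a=\sum_j(u_ja-a)\xi_j$, and so
$\partial f_1\cdots\partial f_d=\Delta(f)\,\xi_1\cdots\xi_d$. By the Leibniz rule,
\[
\bigl(\Delta(f)-\Delta(f')\bigr)\xi_1\cdots\xi_d=\partial\omega,
\qquad
\omega=(-1)^{i-1}\,\partial f_1\cdots\partial f_{i-1}\cdot m\cdot
\partial f_{i+1}\cdots\partial f_d .
\]
Write $\omega=\sum_j(-1)^{j-1}g_j\,\xi_1\cdots\widehat{\xi_j}\cdots\xi_d$. Each
$g_j$ is a sum of products with one factor from each of $M_1,\dots,M_d$, so it lies
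in $M$. Finally, $\partial\omega=\sum_j(u_jg_j-g_j)\,\xi_1\cdots\xi_d$.
\end{proof}

In the next lemma $A$ is the ring of functions $U\to\bZ$.

\begin{lemma}\label{degree}
Let $\lambda=(\lambda_1,\dots,\lambda_d)\colon U\to\bR^d$ be a homomorphism with
$\det(\lambda_i(u_j))>0$. Let $f_1,\dots,f_d\colon U\to\bZ$ and $c>0$ be such that
$f_i(u)=1$ when $\lambda_i(u)<-c$ and $f_i(u)=0$ when $\lambda_i(u)>c$. Then
$\Delta(f)$ has finite support and $\sum_{u\in U}\Delta(f)(u)=1$.
\end{lemma}

\begin{proof}
Let $M_i$ be the group of functions on whose support $|\lambda_i|$ is bounded, and
$M$ the group of functions of finite support. As $\lambda$ embeds $U$ as a lattice,
$M$ contains all products $m_1\cdots m_d$ with $m_i\in M_i$. Let $H$ be the
characteristic function of $(-\infty,0]$. For $t\in\bR^d$, Lemma \ref{stokes}
applies to $f$ and to $f_i'(u)=H(t_i+\lambda_i(u))$. Thus $\Delta(f)$ and
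$\Delta(f')$ have finite support and the same sum $\varepsilon$, which is therefore
independent of $t$. Now $\Delta(f')(u)=\Phi(t+\lambda(u))$, where
\[
\Phi(t)=\sum_\pi\sgn(\pi)\prod_{i=1}^d
\Bigl(H\bigl(t_i-\lambda_i(u_{\pi,i})\bigr)
-H\bigl(t_i-\lambda_i(u_{\pi,i-1})\bigr)\Bigr).
\]
Integrating $\varepsilon=\sum_u\Phi(t+\lambda(u))$ over $\bR^d/\lambda(U)$ gives
\[
\varepsilon\det(\lambda_i(u_j))=\int_{\bR^d}\Phi(t)\,dt
=\sum_\pi\sgn(\pi)\prod_{i=1}^d\lambda_i(u_{\pi(i)})=\det(\lambda_i(u_j)).\qedhere
\]
\end{proof}

\section{Functions and Abel sums on rational cones}\label{s:cones}

From now on we fix $v_0\in S_\infty$ and put
\[
\Sigma=(S\cup S_\infty)-\{v_0\},\qquad F_>=\{x\in F\mid x_{v_0}>0\},\qquad
U=\cO_S^*\cap F_> .
\]
We also fix a fractional ideal $\fa$ of $\cO_S$. The group $U$ acts on
$X=\fa\cap F_>$.

\subsection{Piecewise polynomial functions}

Let $Y=\prod_{v\in\Sigma}F_v=\prod_{v\in S}F_v\times\bR^{n-1}$ and
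$Y^*=\prod_{v\in\Sigma}F_v^*$. Define a homomorphism $y\colon F_>\to Y^*$ by
\[
y_v(x)=x_v\quad(v\in S),\qquad y_v(x)=x_v/x_{v_0}\quad(v\text{ real}).
\]
We say that $x\in X$ lies \emph{over} a subset $Z$ of $Y$ if $y(x)\in Z$, and we
write $1_Z\colon X\to\{0,1\}$ for the characteristic function of the set of such $x$.

A \emph{cell} is a set $Z=B\times P\subseteq Y$, where $B\subseteq\prod_{v\in S}F_v$
is compact and open, and $P\subseteq\bR^{n-1}$ is the convex hull of the images of
finitely many $a_i\in F_>$. Thus $x$ lies over $Z$ if and only if it maps into $B$
and belongs to the rational polyhedral cone
$\sum_i\bR_{\ge0}\,a_i\subseteq F\otimes\bR$. An intersection of two such cones is
again rational polyhedral, so an intersection of two cells is a cell (possibly
empty). Multiplication by $y(u)$, for $u\in U$, permutes the cells. As $F$ is dense
in $F\otimes\bR$, every point of $Y$ has arbitrarily small neighbourhoods that are
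cells.

Let $\cP_c$ be the set of finite sums $\sum_iQ_i1_{Z_i}\colon X\to\bQ[G]$, where the
$Z_i$ are cells and the $Q_i\colon F\to\bQ[G]$ are polynomial maps of $\bQ$-vector
spaces. (For Theorem \ref{main}, constant $Q_i$ would suffice.) Let $\cP$ be the set
of functions $f\colon X\to\bQ[G]$ such that every point of $Y$ has a neighbourhood
over which $f$ agrees with an element of $\cP_c$. Both sets are stable under sums,
products, multiplication by polynomial maps and the action of $U$.

A \emph{discrete cone} is a set $C=a+\bN w_1+\dots+\bN w_m$, where
$w_1,\dots,w_m\in X$ are linearly independent over $\bQ$ and
$a\in X\cap\sum_j\bQ_{>0}\,w_j$.

\begin{lemma}\label{cells}
{\rm(a)} If $f\in\cP$ is supported over a compact set $L\subseteq Y$, then
$f\in\cP_c$. Moreover, given an open cover of $L$, one can write $f$ using only
cells that lie in members of the cover.

\noindent{\rm(b)} For $f\in\cP_c$ there are finitely many disjoint discrete cones
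such that $f$ is polynomial on each of them and vanishes outside their union.
\end{lemma}

\begin{proof}
(a) Cover $L$ by finitely many cells $Z_i$, each inside a member of the given
cover, such that $f$ agrees over $Z_i$ with some $f_i\in\cP_c$. Now expand
$f=\sum_if_i1_{Z_i}\prod_{j<i}(1-1_{Z_j})$.

(b) Write $f=\sum_iQ_i1_{B_i\times P_i}$, and take a common rational triangulation
of the cones attached to the $P_i$. This partitions their union, with the origin
removed, into finitely many cones $\sum_j\bR_{>0}\,w_j$ with linearly independent
$w_j\in F_>$, each contained in or disjoint from each of the original cones. The
elements of $\fa$ that map into $\bigcup_iB_i$ have bounded denominators, so they
lie in a lattice $\Lambda\subseteq\fa$ of rank $n$. After multiplying the $w_j$ by a
positive integer, we have $w_j\in\Lambda$ and $B_i+w_j=B_i$ for all $i,j$. Then
$\Lambda\cap\sum_j\bR_{>0}\,w_j$ is the disjoint union of the discrete cones
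$a+\sum_j\bN w_j$, with $a$ in the finite set $\Lambda\cap\sum_j(0,1]\,w_j$. Every
function $1_{B_i\times P_i}$ is constant on each of these.
\end{proof}

\subsection{Smoothed sums and their integrality}

Let $\fq\notin S$ be a prime of degree one, so that $\ell=\Norm(\fq)$ is a prime
number. For $x\in\fa$ put $\phi_{\fq}(x)=1-\ell$ if $x\in\fq\fa$, and
$\phi_{\fq}(x)=1$ otherwise. The \emph{Abel sum} of $f\in\cP_c$ is
\[
\cA_{\fq}(f)=\lim_{\eta\to0^+}\ \sum_{x\in X}\phi_{\fq}(x)f(x)\,e^{-\eta x_{v_0}},
\]
provided that the limit exists. Since $\phi_{\fq}$ is $U$-invariant, replacing $f$
by $uf$ only multiplies $\eta$ by $u_{v_0}>0$. So if $\cA_{\fq}(f)$ exists, then
\begin{equation}\label{invariance}
\cA_{\fq}(uf)=\cA_{\fq}(f)\qquad(u\in U).
\end{equation}

\begin{prop}\label{abel}
Let $f\in\cP_c$. The following hold for all but finitely many $\fq$ of degree one.

\noindent{\rm(a)} $\cA_{\fq}(f)$ exists and is a $\bZ[1/\ell]$-linear combination
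of values of $f$.

\noindent{\rm(b)} If $f$ is supported over a compact subset of $Y^*$, then the series
\[
\sum_{x\in X}\phi_{\fq}(x)f(x)\Norm(x\fa^{-1})^{-s}
\]
converges absolutely for large $\Real(s)$, extends holomorphically to
$\Real(s)>-1$, and takes the value $\cA_{\fq}(f)$ at $s=0$.
\end{prop}

\begin{proof}
(a) Choose discrete cones as in Lemma \ref{cells}(b), and discard the finitely many
$\fq$ for which one of their generators $w_j$ lies in $\fq\fa$. Let
$C=a+\sum_j\bN w_j$ be one of the cones. Newton's interpolation formula gives a
finite expansion
\[
f\Bigl(a+\sum_j\nu_jw_j\Bigr)=\sum_{\alpha\in\bN^m}b_\alpha
\prod_j\binom{\nu_j}{\alpha_j}\qquad(\nu\in\bN^m).
\]
The $b_\alpha$ are iterated differences, hence $\bZ$-linear combinations of values
of $f$. We also have $\phi_{\fq}=-\sum_\psi\psi$, where $\psi$ runs over the
nontrivial characters of $\fa/\fq\fa\cong\bZ/\ell\bZ$. For $t\in\bR^{S_\infty}$ put
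$\langle t,x\rangle=\sum_vt_vx_v$ and $z_j=\psi(w_j)e^{-\langle t,w_j\rangle}$. If
$\langle t,w_j\rangle>0$ for all $j$, then summation over $\nu$ yields
\begin{equation}\label{generating}
\sum_{x\in C}\phi_{\fq}(x)f(x)e^{-\langle t,x\rangle}
=-\sum_\psi\psi(a)e^{-\langle t,a\rangle}\sum_\alpha b_\alpha
\prod_j\frac{z_j^{\alpha_j}}{(1-z_j)^{\alpha_j+1}} .
\end{equation}
Call the right side $\Psi_C(t)$. Each $\psi(w_j)$ is a primitive $\ell$-th root of
unity, so $z_j$ is never $1$ and $\Psi_C$ is smooth on all of $\bR^{S_\infty}$.
Letting $t\to0$ along the positive $v_0$-axis, we obtain
\[
\cA_{\fq}(f)=\sum_C\Psi_C(0).
\]
The characters $\psi$ form one Galois orbit, and $1-\psi(w_j)$ divides $\ell$. Hence
the coefficient of $b_\alpha$ in $\Psi_C(0)$ is the trace of an element of
$\bZ[1/\ell,e^{2\pi i/\ell}]$, and it lies in $\bZ[1/\ell]$.

(b) By Lemma \ref{cells}(a) and linearity we may assume that $f=Q1_Z$, where
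$Z\subseteq Y^*$ is a cell on which $|y_v|_v$ is constant for each $v\in S$. By the
product formula, $\Norm(x\fa^{-1})$ is then a constant multiple of
$\prod_{v\mid\infty}|x_v|$ over $Z$. The constant has no effect on the claim, so we
drop it. The real part of $Z$ is convex and avoids the coordinate hyperplanes, so
the nonzero points of the cone attached to $Z$ lie in a single open orthant, with
signs $(\epsilon_v)_{v\mid\infty}$ say. This orthant contains the vectors $a,w_j$
of each discrete cone $C$ constructed in the proof of Lemma \ref{cells}(b). On $C$
we thus have $|x_v|\gg1+\sum_j\nu_j$ for all real $v$, which gives absolute
convergence for large $\Real(s)$.

Put $\Psi(t)=\Psi_C((\epsilon_vt_v)_v)$ for $t\in[0,\infty)^n$. Here $z_j$ stays on
the segment from $0$ to $\psi(w_j)$, which has positive distance from $1$. So $\Psi$
and all its partial derivatives are $O(e^{-\sum_vt_v|a_v|})$. For large $\Real(s)$,
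formula \eqref{generating} and one integration by parts in each variable give
\begin{align*}
\sum_{x\in C}\phi_{\fq}(x)f(x)\prod_{v\mid\infty}|x_v|^{-s}
&=\frac1{\Gamma(s)^n}\int_{(0,\infty)^n}\Psi(t)\prod_vt_v^{s-1}\,dt\\
&=\frac{(-1)^n}{\Gamma(s+1)^n}\int_{(0,\infty)^n}
\frac{\partial^n\Psi}{\prod_v\partial t_v}(t)\prod_vt_v^{s}\,dt .
\end{align*}
The last expression is holomorphic for $\Real(s)>-1$, and at $s=0$ it equals
$\Psi(0)=\Psi_C(0)$. It remains to sum over $C$.
\end{proof}

\section{Application to Stickelberger elements}\label{s:stickelberger}

Fix an integer $k\le0$. For $v\in S\cup S_\infty$ define an ideal of $\bZ[G]$ by
\[
I_v^{(k)}=\begin{cases}
\bigl(1-(-1)^k[c_v]\bigr)\bZ[G]&\text{if $v$ is real,}\\
\Ker(\bZ[G]\to\bZ[G/G_v])&\text{if $v\in S$ and $k=0$,}\\
\bZ[G]&\text{if $v\in S$ and $k<0$,}
\end{cases}
\]
and put $J=\prod_{v\in\Sigma}I_v^{(k)}$. Note that
$I_v^{(0)}=\Ker(\bZ[G]\to\bZ[G/G_v])$ also for real $v$.

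\subsection{Cutoff functions}

Put $d=\sharp\Sigma$ and $\lambda_v(u)=\log|y_v(u)|_v$ for $v\in\Sigma$. We have
$\cO_S^*=\{\pm1\}\times U$. By the $S$-unit theorem, $u\mapsto(\log|u|_v)_v$ embeds
$U$ as a lattice in the hyperplane $\sum_vt_v=0$ of $\bR^{S\cup S_\infty}$. The
forms $t_v$ (for $v\in S$) and $t_v-t_{v_0}$ (for real $v\ne v_0$) are coordinates
on this hyperplane. Hence $(\lambda_v)_{v\in\Sigma}$ embeds $U$ as a lattice in
$\bR^\Sigma$. We order $\Sigma$, choose a basis $u_1,\dots,u_d$ of $U$ with
$\det(\lambda_v(u_j))>0$, and form Jacobians in the ring $A$ of all functions
$X\to\bQ[G]$.

Give $Y$ the metric $\max_v|y_v-y_v'|_v$. Choose a locally finite cover of $Y$ by
cells of diameter at most $1$; for instance, cover each compact shell
$m\le\max_v|y_v|_v\le m+1$, $m\in\bN$, by finitely many such cells that meet it.
For $v\in\Sigma$ let $Z_v$ be the union of those cells of the cover that meet
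$\{|y_v|_v\le1\}$, and put $h_v=1_{Z_v}$. Local finiteness and inclusion--exclusion
show that $h_v\in\cP$. By construction,
\begin{equation}\label{cutoff}
h_v(x)=1\ \text{ if }|y_v(x)|_v\le1,\qquad h_v(x)=0\ \text{ if }|y_v(x)|_v>2 .
\end{equation}
In particular, for each $u\in U$ the function $uh_v-h_v$ vanishes where $|y_v|_v$
is sufficiently small or sufficiently large. Write $h=(h_v)_{v\in\Sigma}$.

\begin{lemma}\label{partition}
The function $\Delta(h)$ is supported over a compact subset of $Y^*$, and
\[
\sum_{u\in U}\Delta(h)(ux)=1\qquad\text{for all }x\in X.
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{jacobian} and the vanishing just noted. For the
second, apply Lemma \ref{degree} to the functions $u\mapsto h_v(ux)$. They satisfy
its hypothesis by \eqref{cutoff}, and their Jacobian is $u\mapsto\Delta(h)(ux)$.
\end{proof}

\subsection{Changing the cutoff functions}

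For $x\in X$ the ideal $x\fa^{-1}$ of $\cO_S$ is integral and depends only on the
orbit of $x$. So
\[
W(x)=\Norm(x\fa^{-1})^{-k}\,[\sigma_{x\fa^{-1}}^{-1}]
\]
is a $U$-invariant function $X\to\bZ[G]$. For $v\in\Sigma$ define a locally constant
homomorphism $\chi_v\colon F_v^*\to\bQ[G]^*$ by
\[
\chi_v(z)=|z|_v^{-k}\,[\rec_v(z)]\quad(v\in S),\qquad
\chi_v(z)=\sgn(z)^k\,[\rec_v(z)]\quad(v\text{ real}).
\]
We regard $\chi_v$ as a function on $F_>$ by means of $y_v$. Using $x_v$ instead of
$y_v(x)$ gives the same function, because $x_{v_0}>0$. For the same reason
$\rec_{v_0}(x)=1$, so Artin reciprocity and the product formula give
\begin{equation}\label{product}
W(x)=\Norm(\fa)^k[\sigma_{\fa}]\,\Norm_{F/\bQ}(x)^{-k}\prod_{v\in\Sigma}\chi_v(x).
\end{equation}
The factor in front of the product is a polynomial in $x$.

\begin{prop}\label{key}
There are $f,g_1,\dots,g_d\in\cP_c$ such that $f$ takes values in $J$ and
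\[
W\Delta(h)=f+\sum_{j=1}^d(u_jg_j-g_j).
\]
\end{prop}

\begin{proof}
Put $h_v'=(1-\chi_v^{-1})h_v$, except that $h_v'=h_v$ when $v\in S$ and $k<0$. In
all cases $h'_v$ takes values in $I_v^{(k)}$. By \eqref{jacobian}, the function
$f=W\Delta(h')$ takes values in $J$. We apply Lemma \ref{stokes} to $h$ and $h'$, with
\begin{align*}
M_v&=\{g\in A\mid \chi_vg\in\cP,\text{ and $|y_v|_v$ is bounded on the support of $g$}\},\\
M&=\{g\in A\mid Wg\in\cP_c\}.
\end{align*}
The group $M_v$ is $U$-stable, since $\chi_v\cdot ug=\chi_v(u)\,u(\chi_vg)$. If
$m_v\in M_v$ for all $v$, then $W\prod_vm_v$ lies in $\cP$ by \eqref{product} and is
supported over a compact subset of $Y$. So $\prod_vm_v\in M$ by Lemma
\ref{cells}(a).

The difference $h_v-h_v'$ is $\chi_v^{-1}h_v$ or $0$, so it lies in $M_v$. Finally,
$\chi_v\cdot(uh_v-h_v)$ lies in $\cP$: near a point of $Y$ with $y_v\ne0$ the first
factor is constant, and near a point with $y_v=0$ the second factor vanishes. With
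\eqref{cutoff} this gives $uh_v-h_v\in M_v$.

Thus Lemma \ref{stokes} applies. Multiplying its conclusion by the $U$-invariant
function $W$ proves the proposition.
\end{proof}

The functions in Proposition \ref{key} do not depend on a smoothing prime, so we
are free to choose that prime now.

\begin{corollary}\label{almostall}
For all but finitely many primes $\fq\notin S$ of degree one,
\[
\Theta_{S,\{\fq\}}(k)\in\bZ[1/\Norm(\fq)]\cdot J .
\]
\end{corollary}

\begin{proof}
The map $x\mapsto\fb=x\fa^{-1}$ identifies $X/U$ with the set of nonzero ideals of
$\cO_S$ in the class of $\fa^{-1}$, and $x\in\fq\fa$ if and only if $\fq\mid\fb$.
Proposition \ref{abel}(b) applies to $W\Delta(h)$, by Proposition \ref{key} and
Lemma \ref{partition}. For large $\Real(s)$ we may therefore sum orbit by orbit, and
Lemma \ref{partition} gives
\[
\sum_{x\in X}\phi_{\fq}(x)W(x)\Delta(h)(x)\Norm(x\fa^{-1})^{-s}
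=\sum_{\fb}\frac{[\sigma_{\fb}^{-1}]}{\Norm(\fb)^{s+k}}
-\Norm(\fq)\sum_{\fq\mid\fb}\frac{[\sigma_{\fb}^{-1}]}{\Norm(\fb)^{s+k}},
\]
with $\fb$ restricted to that class. For all but finitely many $\fq$, the value of
the left side at $s=0$ is
\[
\cA_{\fq}(W\Delta(h))=\cA_{\fq}(f)\in\bZ[1/\Norm(\fq)]\cdot J,
\]
by Proposition \ref{key}, formula \eqref{invariance} and Proposition \ref{abel}.
Now let $\fa$ run over representatives of the finitely many ideal classes of
$\cO_S$. The right sides add up to $\Theta_{S,\{\fq\}}(s+k)$.
\end{proof}

\subsection{The order of vanishing in a tower of fields}

\begin{theo}\label{refined}
Let $k\le0$ be an integer. Assume {\rm(T0)} if $k=0$, and {\rm(T1)} if $k<0$. Then
for every real place $v_0$ of $F$,
\[
\Theta_{S,T}(k)\in\prod_{v\in S\cup S_\infty,\ v\ne v_0}I_v^{(k)},
\qquad
2\,\Theta_{S,T}(k)\in\prod_{v\in S\cup S_\infty}I_v^{(k)} .
\]
\end{theo}

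\begin{proof}
Put $\theta=\Theta_{S,\emptyset}(k)$ and
$\delta_{\fq}=1-\Norm(\fq)^{1-k}[\sigma_{\fq}^{-1}]$, so that
$\Theta_{S,T}(k)=\theta\prod_{\fq\in T}\delta_{\fq}$. Each $\delta_{\fq}$ is a unit
of $\bQ[G]$, so Corollary \ref{almostall} shows that $\theta\in\bQ[G]$. For the
first claim it is then enough to prove that $\Theta_{S,T}(k)$ lies in
$J_p=J\otimes\bZ_p\subseteq\bQ_p[G]$ for every prime number $p$.

Let $\kappa\colon\Gal(K(\mu_{p^\infty})/F)\to\bZ_p^*$ be the cyclotomic character.
The function
\[
\delta(\tau)=1-\kappa(\tau)^{1-k}\,[\tau^{-1}|_K]\in\bZ_p[G]
\]
is continuous, and its value at the Frobenius of a prime $\fq\notin S$ not dividing
$p$ is $\delta_{\fq}$. The primes covered by Corollary \ref{almostall} have density
one, so their Frobenius elements are dense by Chebotarev's theorem. As $J_p$ is
closed, we get
\[
\delta(\tau)\,\theta\in J_p\qquad\text{for all }\tau\in\Gal(K(\mu_{p^\infty})/F).
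\]
If some $\fq\in T$ does not divide $p$, then $\delta_{\fq}\theta\in J_p$, and hence
$\Theta_{S,T}(k)\in J_p$. Otherwise (T1) fails, so $k=0$ and (T0) holds. A $p$-th
root of unity is congruent to $1$ modulo every prime above $p$, so
$\mu_p\not\subseteq K$. Choose $\tau$ trivial on $K$ and nontrivial on $\mu_p$. Then
$\delta(\tau)=1-\kappa(\tau)\in\bZ_p^*$, so that already $\theta\in J_p$. This
proves the first claim.

Let $\rho$ be a character of $G$ with $\rho(c_{v_0})=(-1)^k$. The gamma factor of
$L(\rho^{-1},s)$ at $v_0$ has a pole at $s=k$, while the completed $L$-function is
holomorphic there unless $\rho=1$ and $k=0$. Outside this case we obtain
$\rho(\theta)=L_S(\rho^{-1},k)=0$. The same holds for $\rho=1$ and $k=0$, since
$\zeta_{F,S}(s)$ vanishes at $0$ to order $\sharp(S\cup S_\infty)-1\ge1$. It follows
that $(-1)^k[c_{v_0}]\theta=-\theta$, whence
\[
2\,\Theta_{S,T}(k)=\bigl(1-(-1)^k[c_{v_0}]\bigr)\Theta_{S,T}(k)\in I_{v_0}^{(k)}J.
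\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $v\in S\cup S_\infty$ splits completely in $E$, then $G_v\subseteq\Gal(K/E)$ and
so $I_v^{(0)}\subseteq I$. Apply Theorem \ref{refined} with $k=0$. If $E$ is not
totally real, take for $v_0$ a real place that does not split completely in $E$.
The first product then has $r$ factors contained in $I$. If $E$ is totally real,
take any $v_0$. The first product then has $r-1$ such factors, and the second has $r$.
\end{proof}

\begin{remark}\label{compare}
(a) The hypotheses of \cite{ds} require either (T1) or, when $k=0$, that
$T=\{\fq\}$ with $\Norm(\fq)=\ell\ge n+2$ a prime number. Each of these implies
(T0). Indeed, a root of unity that is congruent to $1$ modulo a prime above $\ell$
has $\ell$-power order, which settles the first case. In the second case the primes
of $K$ above $\fq$ have ramification index at most $n<\ell-1$ over $\bQ$, so
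$\mu_\ell\not\subseteq K$.

\noindent(b) Suppose that $k<0$ is even and that $r_\infty$ real places split
completely in $E$. The argument just given yields
$\Theta_{S,T}(k)\in I^{\min(r_\infty,n-1)}$ and $2\,\Theta_{S,T}(k)\in I^{r_\infty}$
under (T1). This is \cite[Cor.~5.10(b)]{ds}.

\noindent(c) In the last inclusion of \cite[Thm.~5.9(b)]{ds}, which concerns $k<0$,
the factor $2$ is printed only for even $k$. We read this as a misprint, since the
argument given there produces the factor for both parities, and we do not claim the
inclusion without it.
\end{remark}

\end{document}
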